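\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmq}{Remark}
\numberwithin{equation}{section}

\title[Cover time in Dirichlet environment]{Cover time of the torus by a random walk in Dirichlet environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time needed by a random walk in Dirichlet environment, or equivalently by the directed-edge linearly reinforced walk, to visit every vertex of $(\Z/N\Z)^d$, $d\geq3$. We find its order and its limit law for every choice of the weights. Let $\beta$ be the sum of the weights and $\kappa$ the exponent of the finite traps. The cover time is of order $N^{d/\beta}$ times $N^d$, $N^d\log N$ or $N^{d/\kappa}$, according as $\kappa>1$, $\kappa=1$ or $\kappa<1$. It does not concentrate: the limit is a Fr\'echet variable, multiplied by an independent stable variable when $\kappa<1$. We also describe the last visited vertices, and we obtain the exact tails, at zero and at infinity, of the invariant measure on $\Z^d$.
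\end{abstract}

\maketitle

\section{Introduction}

The covering of the torus $(\Z/N\Z)^d$, $d\geq3$, by the simple random walk is known in great detail. It takes a time of order $N^d\log N$ (Aldous \cite{A83}), with Gumbel fluctuations of order $N^d$ (Belius \cite{Belius}). For reversible walks in disordered media one can use effective resistances and the Gaussian free field (see Ding, Lee and Peres \cite{DLP}, and Abe \cite{Abe} for percolation clusters). Without reversibility even the stationary distribution is not explicit. Cover times have then been studied mainly on locally tree-like random digraphs, by Caputo and Quattropani \cite{CQ} and by Cai and Perarnau \cite{CP}; the latter found that small stationary values can increase the exponent. For non-reversible random walks in i.i.d.\ environment, the recent proofs of the directional zero-one law and of ballisticity (\cite{O1}, \cite{O2}) concern the infinite lattice and do not address this question.

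In a Dirichlet environment the transition probabilities at the different sites are independent Dirichlet vectors. After averaging over the environment, one obtains the walk that reinforces linearly each directed edge it crosses (\cite{Pemantle}, \cite{ES}). We refer to \cite{STsurvey} for a survey. Tournier \cite{Tournier} identified the exponent $\kappa$ which governs the time spent in finite sets. For $d\geq3$, Sabot proved transience \cite{S11} and, when $\kappa>1$, the existence of an invariant density for the environment seen from the walk, with moments of all orders $p<\kappa$ \cite{S13}. Bouchet \cite{Bouchet} obtained an invariant density for all weights after a local acceleration of the walk. Poudevigne \cite{Poudevigne} proved stable limit theorems in the sub-ballistic regime.

These results control the places where the walk stays for a long time. The cover time depends also on the places that it rarely enters, and to our knowledge its exponent was not known for any choice of the weights. We determine here its order and its limit law for all weights and all $d\geq3$. Two kinds of local defects are responsible for it. A \emph{trap} is a pair of neighbours whose outgoing edges are all unlikely, and traps fix the duration of an excursion from the origin. A \emph{hole} is a vertex whose incoming edges are all unlikely, and holes fix the number of excursions needed.

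The stationary distribution is not a local function of the environment, and the defects that matter have probability of order $N^{-d}$. The main work is to show that a local approximation remains valid at this level of probability. We separate each defect into a size and a shape, as is done for traps in \cite{Poudevigne}. The dependence on the size is asymptotically a pure scaling, which brings us back to an event of fixed probability. There we can use the invariant measure of \cite{Bouchet}. The necessary integrability comes from the change of weights along a flow introduced in \cite{S11}, with a large capacity on a few chosen edges as in \cite{S13} and \cite{Bouchet}.

\section{Notation and statement of the results}

Throughout, $d\geq3$. Let $e_1,\dots,e_d$ be the canonical basis and $e_{i+d}=-e_i$. We fix positive weights $\alpha_1,\dots,\alpha_{2d}$ and give the directed edge $(x,x+e_i)$ the weight $\alpha(x,x+e_i)=\alpha_i$. We work on $\Z^d$ and on the torus $\T_N=(\Z/N\Z)^d$, and we write $n=N^d$.

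An environment $\omega$ attaches to each vertex $x$ a probability vector $(\omega(x,x+e_i))_{i\leq2d}$, called the row of $x$. Under $\P$ (on $\Z^d$) and $\P_N$ (on $\T_N$) the rows are independent, with density proportional to $\prod_iz_i^{\alpha_i-1}$ on the simplex. The translations of the environment are denoted by $\tau_x$. Under $P_x^\omega$, the walk $(Z_k)$ is the Markov chain with transition probabilities $\omega$ started at $x$. Its hitting and return times are
\[ H_y=\inf\{k\geq0: Z_k=y\},\qquad H_y^+=\inf\{k\geq1:Z_k=y\}. \]
On $\T_N$, let $\pi_N$ be the stationary distribution and
\[ \Cov_N=\max_{x\in\T_N}H_x \]
the cover time. Limits in law are taken under the joint law $\mathbf P_N=\P_N(d\omega)P_0^\omega$. The relevant exponents are
\[ \beta=\sum_{i=1}^{2d}\alpha_i,\qquad \kappa=\min_{i\leq d}\kappa_i,\qquad\text{where }\kappa_i=2\beta-\alpha_i-\alpha_{i+d}. \]
Note that $\beta<\kappa$.

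We use the following result (\cite{Bouchet}, theorem 1, remark 2 and lemmas 3 and 4). There is a positive local function $\gamma$ such that the walk on $\Z^d$ with jump rates $\gamma(\tau_x\omega)\omega(x,y)$ does not explode, and the environment seen from this walk has an ergodic invariant probability $\varphi\,\P$ with $\varphi>0$. The field $f(x)=(\gamma\varphi)(\tau_x\omega)$ is then an invariant measure of the discrete-time walk:
\begin{equation}\label{inv}
f(x)=\sum_{y\sim x}f(y)\omega(y,x).
\end{equation}
Moreover, by the ergodic theorem, there is $L<\infty$ such that
\begin{equation}\label{cons}
\text{almost surely, }f(Z_k)\leq L\text{ for infinitely many }k.
\end{equation}
We are free to multiply $f$ by a constant. Our first result gives its two tails.

\begin{theo}\label{thtails}
There are constants $c_-,c_+\in(0,\infty)$ such that, as $t\to\infty$,
\[ \P\big(f(0)<1/t\big)\sim c_-t^{-\beta},\qquad \P\big(f(0)>t\big)\sim c_+t^{-\kappa}. \]
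\end{theo}

We define $a_N$, $m$ and a random variable $S$ by
\[
\begin{array}{llll}
\kappa>1:\quad & a_N=n, & m=\E f(0), & S=1,\\
\kappa=1: & a_N=n\log n,\quad & m=c_+, & S=1,\\
\kappa<1: & a_N=n^{1/\kappa}, & m=\big(2^{\kappa-1}c_+\Gamma(1-\kappa)\big)^{1/\kappa},\quad & E[e^{-\lambda S}]=e^{-\lambda^\kappa}.
\end{array}
\]
The time scale of the covering is
\[ b_N=m\,a_N\,(c_-n)^{1/\beta}. \]
It does not depend on the normalization of $f$.

\begin{theo}\label{thcover}
For all weights and all $t>0$,
\[ \lim_{N\to\infty}\mathbf P_N\big(\Cov_N\leq t\,b_N\big)=E\Big[\exp\big(-\Gamma(1+\beta)(S/t)^\beta\big)\Big]. \]
\end{theo}

\begin{rmq}
If all the weights are equal to $a>1/(4d-2)$, the cover time is of order $N^{d+1/(2a)}$. In particular, the reinforced walk with unit initial weights covers the torus in a time of order $N^{d+1/2}$. An arbitrarily weak reinforcement changes the exponent of the simple random walk and destroys the concentration.
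\end{rmq}

Theorem \ref{thcover} is a consequence of a joint description of the late points and of the small values of $\pi_N$. Let $0<\xi_1<\xi_2<\cdots$ be a Poisson process of unit rate. Let $U_j$ be uniform on $(\R/\Z)^d$ and let $E_j$ be standard exponential variables. We take $S$, the sequence $(\xi_j)$ and all the $U_j$, $E_j$ independent.

\begin{theo}\label{thlate}
For the vague topology on $(\R/\Z)^d\times([0,\infty]^2\setminus\{(0,0)\})$, we have the convergence in law
\[ \sum_{x\in\T_N}\delta_{\left(\frac xN,\ \frac1{b_N\pi_N(x)},\ \frac{H_x}{b_N}\right)}\ \Longrightarrow\ \sum_{j\geq1}\delta_{\left(U_j,\ S\xi_j^{-1/\beta},\ S\xi_j^{-1/\beta}E_j\right)}. \]
\end{theo}

\begin{rmq}
After rescaling, the set not visited at time $tb_N$ thus converges to a uniform Poisson process with random total intensity $\Gamma(1+\beta)(S/t)^\beta$.
\end{rmq}

The constants $c_\pm$ are not explicit. They disappear, together with $\kappa$, when the cover time is compared with the smallest stationary probability.

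\begin{corollary}\label{coruniv}
For all weights and all $t>0$,
\[ \lim_{N\to\infty}\mathbf P_N\Big(\Cov_N\min_x\pi_N(x)\leq t\Big)=\frac{1-e^{-t}}{1+\beta\int_1^\infty z^{\beta-1}e^{-tz}\,dz}. \]
\end{corollary}

\section{Proof of theorem \ref{thtails}}

We begin with some conventions. A local function is a measurable function of the rows in a bounded box; it is also defined on all large tori. We write $|x|$ for the $\ell^\infty$ distance to $0$, and $B_r(x)$ for the corresponding box. For a set $\Lambda$ of vertices, $\partial\Lambda$ is the set of edges leaving $\Lambda$. For a function $\theta$ on the edges, $\operatorname{div}\theta(x)$ is the sum of $\theta$ over the edges leaving $x$ minus its sum over the edges entering $x$. Constants $C$ never depend on $N$ or on $x$.

We use time reversal in the following form (\cite{S11}, lemma 1, or \cite{ST}, proposition 1).

\begin{lemma}\label{lemrev}
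On a finite strongly connected directed graph, let $\omega$ be a Dirichlet environment whose weights have zero divergence, and let $\pi$ be its stationary distribution. Then $\check\omega(y,x)=\pi(x)\omega(x,y)/\pi(y)$ is a Dirichlet environment on the reversed graph, each reversed edge keeping its weight.
\end{lemma}

We also use the Green function $G_z$ of the torus, which solves $\sum_{y\sim x}(G_z(x)-G_z(y))=\1_{x=z}-1/n$, and the classical bound
\begin{equation}\label{grad}
|G_z(x)-G_z(y)|\leq C(1+|x-z|)^{1-d},\qquad y\sim x.
\end{equation}

\subsection*{Step 1: the stationary distribution at a typical vertex}
Set
\[ f_N(x)=\pi_N(x)\prod_{y\in\T_N}\pi_N(y)^{-1/n}. \]

\begin{lemma}\label{lemloc}
The field $f$ can be normalized so that the following holds. For every $\eps>0$ there is a positive local function $\psi$ such that, for all large $N$,
\[ \P\big(|\log(f(0)/\psi)|>\eps\big)\leq\eps,\qquad \P_N\big(|\log(f_N(0)/\psi)|>\eps\big)\leq\eps. \]
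\end{lemma}

\begin{proof}
\textbf{Uniqueness.} Let $f'$ be a positive solution of \eqref{inv} on $\Z^d$, possibly with extra randomness, such that $(\omega,f')$ is stationary. We show that $f'/f$ is constant in space.

For a rational $M>0$, put $\mu=\min(f',Mf)$ and $D(x)=\mu(x)-\sum_y\mu(y)\omega(y,x)$. Then $D\geq0$. Iterating gives $\mu(0)\geq\sum_yD(y)G^\omega(y,0)$, where $G^\omega$ is the Green function of the walk. By stationarity,
\[ \E\Big[D(0)\sum_xG^\omega(0,x)\1_{f(x)\leq L}\Big]=\E\Big[\1_{f(0)\leq L}\sum_yD(y)G^\omega(y,0)\Big]\leq ML. \]
The sum on the left is infinite by \eqref{cons}, so $D=0$. If $f'(x)>Mf(x)$, then the equation $D(x)=0$ and \eqref{inv} force $f'(y)\geq Mf(y)$ for all $y\sim x$. As $M$ is arbitrary, $f'/f$ is constant.

\textbf{A variance bound.} Let $u$ be the average of $G_z$ over $z\in B_r(0)$, with $2r<N$, and let $\theta(x,y)=(u(x)-u(y))^+$. Then $\operatorname{div}\theta=\1_{B_r}/|B_r|-1/n$, and \eqref{grad} gives $\sum\theta^2\leq C(1+r)^{2-d}$. By the definition of $\check\omega$,
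\[ \frac1{|B_r|}\sum_{x\in B_r}\log f_N(x)=\sum_{(x,y)}\theta(x,y)\big(\log\check\omega(y,x)-\log\omega(x,y)\big). \]
By lemma \ref{lemrev}, $\omega$ and $\check\omega$ each have independent rows, and $\omega(x,y)$ and $\check\omega(y,x)$ have the same Beta law. Hence
\begin{equation}\label{var}
\E_N\Big[\Big(\frac1{|B_r|}\sum_{x\in B_r}\log f_N(x)\Big)^2\Big]\leq C(1+r)^{2-d}.
\end{equation}

\textbf{Conclusion.} View $(\omega,\log f_N)$ as a periodic field on $\Z^d$. Its laws are tight, by \eqref{var} with $r=0$. Every subsequential limit $(\omega,\log f')$ is stationary and solves \eqref{inv}, so $f'=cf$ for a random $c$. By \eqref{var}, the averages of $\log f$ over $B_r$ tend to $-\log c$ in probability. Thus $c$ is a translation invariant function of $\omega$ that does not depend on the subsequence. It is therefore a constant, and we normalize $f$ so that $c=1$. Now $(\omega,\log f_N(0))$ converges in law to $(\omega,\log f(0))$, and it suffices to take for $\log\psi$ a continuous local approximation of $\log f(0)$.
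\end{proof}

We keep this normalization. In particular $\log f_N(0)$ is tight.

\subsection*{Step 2: escape probabilities}
On the torus, put
\[ q(x,y)=P_x^\omega(H_y<H_x^+),\qquad g(x)=\frac{\pi_N(x)}{\pi_N(0)}=\frac{f_N(x)}{f_N(0)}. \]
Then $g(x)$ is the mean number of visits to $x$ in an excursion from $0$, and for $x\neq0$
\begin{equation}\label{gq}
g(x)=q(0,x)/q(x,0).
\end{equation}

A pair $\{x,x+e_i\}$ is called \emph{critical} if $\kappa_i=\kappa$. For a finite $\Lambda\subset\Z^d$, each maximal segment of $\Lambda$ in direction $i$ contributes $\alpha_i+\alpha_{i+d}$ to $\alpha(\partial\Lambda)$, and the same amount to the weight entering $\Lambda$. So $\alpha(\partial\Lambda)$ is at least the sum over $i\leq d$ of $\alpha_i+\alpha_{i+d}$ times the number of lines in direction $i$ that meet $\Lambda$. This lower bound is increasing in $\Lambda$. It equals $\kappa_i$ for a pair in direction $i$, and it increases strictly when a third adjacent vertex is added. Therefore
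\[ \kappa'=\inf\{\alpha(\partial\Lambda):\Lambda\text{ finite, connected, }|\Lambda|\geq2,\ \Lambda\text{ not a critical pair}\} \]
satisfies $\kappa<\kappa'\leq3\beta$.

Let $0<\delta\leq1/(16d)$. We denote by $\G_\delta$ the event that $\omega(e)\geq\delta$ for all edges $e$ inside $B_1(0)$. Its probability tends to $1$ as $\delta\to0$. Let $\Lambda_\delta(x)$ be the set of vertices that can be reached from $x$ along edges with $\omega(e)\geq\delta$. The next lemma is proved in the appendix.

\begin{lemma}\label{lemmom}
For $p>0$ and $\delta$ as above, there are $r$ and $C$ such that, for all $N$ and all $|x|\geq r$:
\begin{itemize}
\item[i)] if $p<\kappa$, then $\E_N[q(x,0)^{-p};\,\G_\delta]\leq C$;
\item[ii)] if $p<\kappa$, then $\E_N[q(0,x)^{-p};\,\G_\delta,\ \max_y\omega(y,x)\geq\delta]\leq C$;
\item[iii)] if $p<\kappa'$, then $\E_N[q(x,0)^{-p};\,\G_\delta,\ \Lambda_\delta(x)\text{ is not a critical pair}]\leq C$.
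\end{itemize}
\end{lemma}

For fixed $x$, the variables $1/q(0,x)$ and $1/q(x,0)$ are tight, as one sees by following a path. A bounded number of vertices will therefore never matter. From now on, estimates at $x$ are stated for $|x|$ larger than a constant, which we enlarge when needed.

\subsection*{Step 3: holes and traps}
In both cases we write the environment as $\omega=(\rho,\zeta)$, where $\rho>0$ is the size of the defect and $\zeta$ contains all the other coordinates. To each kind of defect we attach an exponent $a$, a sign $\sigma$, a fixed number $p>a$, and two observables $Y$.

\textbf{Holes.} For $y\sim x$ put $r_y=\omega(y,x)/(1-\omega(y,x))$. Let $\rho=\sum_yr_y$ and $u_y=r_y/\rho$. Let $\omega^\circ$ be the environment on the complement of $x$ obtained by conditioning each step not to go to $x$. The variable $\zeta$ consists of $u$, $\omega^\circ$ and the row of $x$. The $r_y$ are independent of each other, of $\omega^\circ$ and of the row of $x$, with densities proportional to $r^{\alpha(y,x)-1}(1+r)^{-\beta}$. We take
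\[ a=\beta,\qquad \sigma=-1,\qquad p\in(\beta,\kappa),\qquad Y\in\{1/q(0,x),\,1/g(x)\}. \]

\textbf{Traps.} For a critical pair $s=\{x,x+e_i\}$, put $\rho=\sum_{e\in\partial s}\omega(e)$ and $u_e=\omega(e)/\rho$. The variable $\zeta$ consists of $u$ and the rows outside $s$. We take
\[ a=\kappa,\qquad\sigma=1,\qquad p\in(\kappa,\kappa'),\qquad Y\in\{g(x),\,g(x+e_i)\}. \]

In both cases $g(x)^\sigma$ is one of the observables. We say that there is a hole at $x$, or a trap at $s$, if $\rho<1/2$. Two distinct traps are disjoint. In polar coordinates, the law of the environment on $\{\rho\leq1/2\}$ (on $\{\rho\leq1\}$ for holes) reads
\begin{equation}\label{polar}
k\,h(\rho,u)\,\rho^{a-1}d\rho\ \P^*(d\zeta).
\end{equation}
Here $k>0$ is a constant, and $h=1+O(\rho)$ is bounded away from $0$ and $\infty$. Under the probability $\P^*$, the vector $u$ is Dirichlet and independent of the rest of $\zeta$, which keeps its original law.

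If there is no hole at $x$, then $\max_y\omega(y,x)\geq1/(4d+1)$. If $x$ is in no trap, then $\Lambda_\delta(x)$ is not a critical pair. So lemma \ref{lemmom} and \eqref{gq} give, with the respective values of $p$,
\begin{equation}\label{absent}
\E_N[q(0,x)^{-p};\,\G_\delta,\text{ no hole at }x]\leq C,\qquad
\E_N[g(x)^p;\,\G_\delta,\ x\text{ in no trap}]\leq C.
\end{equation}
When the defect is present, the observables are almost inversely proportional to $\rho$.

\begin{lemma}\label{lemscale}
For each kind of defect there are positive functions $W\leq\overline W$ and $K$ of $\zeta$, depending on $N$ and $x$, such that for $\rho<1/2$ and for both observables,
\[ |\rho Y/W-1|\leq\rho K,\qquad \rho Y\leq\overline W. \]
The variable $K$ is tight under $\P^*$, uniformly in $N$ and $x$, and $\E^*[\overline W^p;\G_\delta]\leq C$. For a hole we also have
\begin{equation}\label{enter}
P_z^\omega(H_x<H_0)\leq\rho K\qquad\text{for all }z\neq x.
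\end{equation}
\end{lemma}

\begin{proof}
\textbf{Traps.} By the Markov chain tree theorem, $\pi_N(v)$ is proportional to the total weight $\mathcal Z_v$ of the spanning trees directed towards $v$. Contract $s$ to a single vertex, deleting its two inner edges and keeping all other edges with their weights. Let $\widehat{\mathcal Z}_v$ be the corresponding sum in the contracted graph, with the convention $\widehat{\mathcal Z}_v=\widehat{\mathcal Z}_s$ for $v\in s$.

The trees containing an inner edge are in bijection with the contracted trees, and the inner edge has a weight in $[1-\rho,1]$. Consider now a tree containing no inner edge. Some vertex of $s$ has a path to the root which avoids the other vertex of $s$. Deleting the outgoing edge of that other vertex leaves a contracted tree, and the deleted edge belongs to $\partial s$. These trees therefore have total weight at most $\rho\widehat{\mathcal Z}_v$. Hence
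\[ 1-\rho\leq\mathcal Z_v/\widehat{\mathcal Z}_v\leq1+\rho. \]
Both $\widehat{\mathcal Z}_s$ and $\widehat{\mathcal Z}_0/\rho$ are functions of $\zeta$. Put $W=\rho\widehat{\mathcal Z}_s/\widehat{\mathcal Z}_0$. Then $\rho Y/W$ lies between $\frac{1-\rho}{1+\rho}$ and $\frac{1+\rho}{1-\rho}$, and we take $K=4$ and $\overline W=3W$.

When $1/4\leq\rho<1/2$, we have $W\leq3\rho g(x)\leq2/q(x,0)$, and $\Lambda_\delta(x)$ has at least three vertices. As $W$ does not depend on $\rho$, \eqref{polar} and lemma \ref{lemmom} iii) give the bound on $\E^*[\overline W^p;\G_\delta]$.

\textbf{Holes.} Let $X_t$ be the walk in $\omega^\circ$ with jumps at rate one, let $q^\circ$ be its escape probabilities, and let $E^\circ$ be the corresponding expectation. If we add a jump from $y$ to $x$ at rate $r_y=\rho u_y$, the jump chain is the walk in $\omega$ until it reaches $x$. Extend $u$ by zero outside the neighbours of $x$, and let $I$ be the integral of $u(X_t)$ up to the first return to $0$. Then
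\[ q(0,x)=E_0^\circ[1-e^{-\rho I}]. \]
Put $W=1/E_0^\circ[I]$ and $K=\max_{y\sim x}1/q^\circ(y,0)$. From any starting point, the mean time spent at $y$ before hitting $0$ is at most $1/q^\circ(y,0)$. So the mean of the integral of $\rho u(X_t)$ before hitting $0$ is at most $\rho K$, which proves \eqref{enter}. In particular $q(x,0)\geq1-\rho K$. Splitting $\rho I$ at the first ring of the added jumps gives
\[ q(0,x)\leq\rho/W\leq q(0,x)(1+\rho K). \]
Together with \eqref{gq}, this yields $|\rho Y/W-1|\leq\rho K$ for both observables.

For fixed $\zeta$, $q(0,x)$ is concave in $\rho$, so $\rho/q(0,x)$ is nondecreasing. Let $\overline W$ be its value at $\rho=1/2$. Then $W\leq\overline W$, and $\rho/g(x)\leq\rho/q(0,x)\leq\overline W$ for $\rho<1/2$. For $1/2\leq\rho\leq1$ we have $\overline W\leq1/q(0,x)$, so the moment bound follows from \eqref{polar} and \eqref{absent}.

It remains to prove that $K$ is tight. It is a function of $\omega^\circ$, so we may work under $\P_N$. Let $B=B_1(x)$ and let $\eta$ be the smallest entry of the rows in $B$. The walk from $x$ visits a given $z\in B$ at most $\eta^{-d}$ times on average before returning to $x$. Decomposing at the last visit to $B$, we find $z\in B\setminus\{x\}$ from which the walk reaches $0$ without returning to $B$ with probability at least $3^{-d}\eta^dq(x,0)$. This probability is at least as large in $\omega^\circ$. Each $y\sim x$ is joined to $z$ by a self-avoiding path in $B\setminus\{x\}$, so
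\[ q^\circ(y,0)\geq3^{-d}\eta^{d+3^d}q(x,0). \]
Tightness now follows from lemma \ref{lemmom} i).
\end{proof}

From $Y\leq\overline W/\rho$, \eqref{polar} and \eqref{absent} we get, for $t>0$,
\begin{equation}\label{roughtail}
\P_N\big(1/q(0,x)>t,\ \G_\delta\big)\leq Ct^{-\beta}.
\end{equation}

\subsection*{Step 4: local approximation on rare events}
We now replace $W$ by a local function. The law $\P^*$ and the coordinates $(\rho,\zeta)$ also make sense on $\Z^d$, and local functions of $\zeta$ are translated along with the defect.

\begin{prop}\label{propapprox}
For each kind of defect (one kind for each critical direction, and holes) there is a function $V(\zeta)\in(0,\infty)$ on $\Z^d$ with $\E^*[V^p]<\infty$ and with the following property. For all $\delta,\eps>0$ there are:
\begin{itemize}
\item a local function $\psi$ as in lemma \ref{lemloc}, the same for all kinds;
\item a bounded local function $v(\zeta)\geq0$ with $\E^*|v-V|^a\leq\eps$;
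\item numbers $r$, $t_0$ and $N_0$,
\end{itemize}
such that, with $R=\1_{\rho<1/2}\,v/\rho$ and $\G=\G_\delta\cap\{\delta\leq\psi\leq1/\delta\}$,
\begin{equation}\label{approx}
\P_N\big(\rho<1/2,\ |\psi^\sigma Y-R|>t,\ \G\big)\leq\eps\,t^{-a}
\end{equation}
for both observables, all $N\geq N_0$, $|x|\geq r$ and $t\geq t_0$.
\end{prop}

\begin{proof}
Let $\nu>0$ be small. Choose $\rho_\nu<1/2$ such that $\P^*(\rho_\nu K>\nu)\leq\nu$ for all $N$ and $x$. Let $\P'$ be the law under which $\zeta$ has law $\P^*$ and $\rho$ is independent and uniform on $(\rho_\nu/2,\rho_\nu)$. Its density with respect to $\P_N$ is bounded by a constant that depends only on $\nu$. By lemma \ref{lemloc} and translation invariance, we can choose $\psi=\psi_\nu$, satisfying that lemma with accuracy $\nu$, such that for large $N$
\[ \P'\Big(\Big|\log\frac{f_N(0)}{\psi(\omega)}\Big|>\nu\ \text{ or }\ \Big|\log\frac{f_N(x)}{\psi(\tau_x\omega)}\Big|>\nu\Big)\leq\nu. \]
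For large $|x|$, $\psi(\omega)$ depends only on $\zeta$.

Let $v_\nu(\zeta)$ be the median of $\rho\,\psi(\tau_x\omega)^\sigma$ when $\rho$ is uniform on $(\rho_\nu/2,\rho_\nu)$. This is a local function which does not depend on $N$. Outside a set of $\zeta$ of probability $3\nu$, we have $\rho_\nu K\leq\nu$, and the two approximations above hold for more than half of the values of $\rho$. For those values, lemma \ref{lemscale} applied to $g(x)^\sigma$ shows that $\rho\,\psi(\tau_x\omega)^\sigma$ is within a factor $e^{4\nu}$ of $\psi(\omega)^\sigma W$. The same is then true of the median, so
\begin{equation}\label{median}
\P^*\big(|\log(\psi_\nu^\sigma W/v_\nu)|>4\nu\big)\leq3\nu.
\end{equation}

Apply \eqref{median} to two values of $\nu$, with the same large $N$ and $x$. Since $\psi_\nu\to f(0)$ in probability, $\log v_\nu$ is Cauchy in $\P^*$-probability as $\nu\to0$. Call its limit $\log V$. For large $|x|$, $v_\nu$ is independent of $\G$. So \eqref{median} and $W\leq\overline W$ give, for every $T$,
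\[ \E^*[(v_\nu\wedge T)^p]\,\P(\G)\leq C(e^{4\nu}/\delta)^p+3\nu T^p, \]
where $C$ depends on $\delta$ only. Fix $\delta$ small, and let $\nu\to0$, then $T\to\infty$. We get $\E^*[V^p]<\infty$.

Now take $v=v_\nu\wedge T$, and let $\Delta(\zeta)$ be the supremum of $|\psi^\sigma\rho Y-v|$ over $\rho<\rho_\nu$ and the two observables. On $\G$ we always have $\Delta\leq T+\overline W/\delta$. Outside an event of probability $4\nu$, all the numbers $\psi^\sigma\rho Y$ with $\rho<\rho_\nu$ are within a factor $e^{6\nu}$ of $v_\nu$. In that case, on $\G$,
\[ \Delta\leq(e^{6\nu}-1)T+(\overline W/\delta)\1_{\overline W/\delta\geq e^{-6\nu}T}. \]
Recall that $p>a$ and $\E^*[\overline W^p;\G_\delta]\leq C$. By taking $T$ large and then $\nu$ small, we make $\E^*[\Delta^a;\G]$ and $\E^*|v-V|^a$ as small as we wish.

Finally we split the event in \eqref{approx}. Its part with $\rho<\rho_\nu$ implies $\rho<\Delta/t$, so by \eqref{polar} it has probability at most $Ct^{-a}\E^*[\Delta^a;\G]$. Its part with $\rho_\nu\leq\rho<1/2$ implies $T+\overline W/\delta>t\rho_\nu$, so it has probability $O(t^{-p})$. This proves \eqref{approx} for large $t$.
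\end{proof}

Since $v$ is bounded, \eqref{polar} gives
\begin{equation}\label{tailR}
\P(R>t)\sim\frac ka\,\E^*[v^a]\,t^{-a}\qquad(t\to\infty).
\end{equation}
As $\eps\to0$, the constant tends to $\ell=\frac ka\E^*[V^a]\in(0,\infty)$. We write $\ell_0$ for its value for holes, and $\ell_i$ for its value for traps in the critical direction $i\leq d$.

\begin{proof}[Proof of theorem \ref{thtails}]
Let $N\to\infty$ and $|x|\to\infty$. By lemma \ref{lemloc}, the environments around $0$ and around $x$, together with $f_N(0)$ and $f_N(x)$, converge in law to two independent copies of $(\omega,f(0))$. The convergence holds jointly with any local functions. We pass to the limit in \eqref{approx}, with $Y=g(x)^\sigma$.

For small $\delta$ and $\eps$, the first copy belongs to $\G\cap\{|\log(\psi/f(0))|\leq\eps\}$ with probability at least $1/2$. We condition on this copy. For each $t\geq t_0$ we obtain some $\lambda\in[e^{-\eps},e^\eps]$ such that, for the defect at the origin of the second copy,
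\[ \P\big(\rho<1/2,\ |\lambda f(0)^\sigma-R|>t\big)\leq2\eps t^{-a}. \]
Use this with $\eps^{1/(2a)}t$ in place of $t$, together with \eqref{tailR}. Letting $t\to\infty$ and then $\eps\to0$, we find
\[ \P\big(\rho<1/2,\ f(0)^\sigma>t\big)\sim\ell\,t^{-a}. \]
For a trap, the same holds at its other vertex.

By the same passage to the limit and Fatou's lemma, \eqref{absent} shows that $f(0)^{-p}$ is integrable on the event that there is no hole at $0$. Likewise, $f(0)^p$ is integrable on the event that $0$ is in no trap. These events do not contribute to the tails. The origin belongs to two critical pairs in each critical direction, and at most one of all these pairs is a trap. The theorem follows, with
\begin{equation}\label{consts}
c_-=\ell_0,\qquad c_+=2\sum_{i\leq d:\ \kappa_i=\kappa}\ell_i.\qedhere
\end{equation}
\end{proof}

\section{Proof of theorems \ref{thcover} and \ref{thlate} and corollary \ref{coruniv}}

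We first treat the environment. Set
\[ M_N=\sum_{x\in\T_N}f_N(x),\qquad \eta_x=\frac{n^{-1/\beta}}{f_N(0)\,q(0,x)}\quad(x\neq0). \]

\begin{prop}\label{propenv}
With the vague topology on $(\R/\Z)^d\times(0,\infty]$,
\[ \Big(\frac{M_N}{m\,a_N},\ \sum_{x\neq0}\delta_{(x/N,\,\eta_x)}\Big)\Longrightarrow\Big(S,\ \sum_j\delta_{(U_j,\,(c_-/\xi_j)^{1/\beta})}\Big). \]
\end{prop}

\begin{proof}
Fix $\delta$ and $\eps$, and take the functions given by proposition \ref{propapprox}. We write $R_x$ for the variable $R$ attached to a vertex $x$, and $R_s$ for the one attached to a critical pair $s$. We shall let $N\to\infty$, then $\eps\to0$, then $\delta\to0$. In this limit the probability of $\G$ tends to $1$, and $\psi/f_N(0)$ tends to $1$ in probability.

\textbf{The local variables.} Consider the events $\{R_x>\lambda n^{1/\beta}\}$ and $\{R_s>\lambda n^{1/\kappa}\}$, for fixed $\lambda>0$. They have a finite range of dependence and probabilities $O(1/n)$. Each of them forces $\omega(e)\leq Cn^{-1/a}$ on a set of edges of total weight $a$. For two distinct defects, neither set contains the other. For a bounded number of edges and small $z_e$, the Dirichlet density gives
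\[ \P(\omega(e)\leq z_e\text{ for all these edges})\leq C\prod_ez_e^{\alpha(e)}. \]
So any two of the events occur together with probability $o(1/n)$. By the Chen--Stein theorem \cite{AGG} and \eqref{tailR}, the point processes
\[ \sum_x\delta_{(x/N,\,n^{-1/\beta}R_x)}\qquad\text{and}\qquad\sum_s\delta_{n^{-1/\kappa}R_s} \]
converge jointly to independent Poisson processes. The first limit is uniform in space. By \eqref{consts}, their mean numbers of points above $t$ tend to $c_-t^{-\beta}$ and $\frac12c_+t^{-\kappa}$ as $\eps\to0$.

\textbf{The holes.} On $\G$, by \eqref{absent}, the maximum of $1/q(0,x)$ over the vertices without a hole is $o(n^{1/\beta})$ in probability. By \eqref{approx} and a union bound,
\[ \P_N\Big(\G,\ \max_{x\neq0}\big|\psi^{-1}q(0,x)^{-1}-R_x\big|>\lambda n^{1/\beta}\Big)\leq\eps\lambda^{-\beta}+o(1). \]
So the points $\eta_x$ can be replaced by the points $n^{-1/\beta}R_x$ in the triple limit.

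\textbf{The total mass when $\kappa\leq1$.} By \eqref{absent}, the sum of $g(x)$ over the vertices in no trap is $o(a_N)$ in probability. Indeed, we use a moment of order $p\in(\kappa,1]$ and subadditivity when $\kappa<1$, and the first moment when $\kappa=1$.

For a vertex $x$ in a trap $s$, let $\Delta_x=|\psi g(x)-R_s|\1_\G$, and let $\Delta_x=0$ otherwise. By \eqref{approx}, $\P_N(\Delta_x>t)\leq C\eps t^{-\kappa}$ for $t\geq t_0$. Hence, apart from the boundedly many vertices near $0$,
\[ \P_N(\max_x\Delta_x>a_N)\leq C\eps,\qquad \E_N\sum_x(\Delta_x\wedge a_N)\leq nt_0+C\eps a_N, \]
and $nt_0=o(a_N)$. Since $M_N=f_N(0)\sum_xg(x)$, we can replace $M_N/a_N$ by $2\sum_sR_s/a_N$ in the triple limit.

If $\kappa<1$, the terms with $R_s\leq\lambda a_N$ contribute at most $C\lambda^{1-\kappa}$ in mean. So this sum converges to twice the sum of the points of the second Poisson process. As $\eps\to0$, its Laplace transform at $z$ tends to $\exp(-\frac12c_+\Gamma(1-\kappa)(2z)^\kappa)$, which is that of $mS$.

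If $\kappa=1$, no $R_s$ exceeds $a_N$, with probability tending to $1$. The variance of $\sum_s(R_s\wedge a_N)$ is $O(na_N)=o(a_N^2)$. By \eqref{tailR}, its mean divided by $a_N$ has a limit, which tends to $c_+/2$ as $\eps\to0$. So $M_N/a_N\to c_+$ in probability.

\textbf{The total mass when $\kappa>1$.} By lemma \ref{lemloc} and the law of large numbers for local functions, $n^{-1}\sum_x(f_N(x)\wedge T)\to\E[f(0)\wedge T]$ in probability. For $1<p<\kappa$,
\[ \frac1n\sum_xf_N(x)\1_{f_N(x)>T}\leq T^{1-p}f_N(0)^p\,\frac1n\sum_xg(x)^p. \]
The last average is tight, by lemma \ref{lemmom} i) and \eqref{gq}. Letting $T\to\infty$ gives $M_N/n\to\E f(0)$ in probability.
\end{proof}

\begin{proof}[Proof of theorem \ref{thlate}]
We cut the walk into its excursions from $0$, which are i.i.d.\ given $\omega$. Let $T_k$ be the time of the $k$-th return to $0$. Let $J_x$ be the index of the first excursion that visits $x\neq0$. Then $J_x$ is geometric with parameter $q(0,x)$, and $T_{J_x-1}<H_x\leq T_{J_x}$.

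\textbf{From excursions to time.} In one excursion, the number of visits to $y\neq0$ has mean $g(y)$ and second moment at most $2/q(y,0)^2$. Summing the standard deviations over $y$,
\[ E_0^\omega\Big|T_k-k\frac{M_N}{f_N(0)}\Big|\leq\sqrt{2k}\sum_{y\neq0}\frac1{q(y,0)}. \]
By lemma \ref{lemmom} i), for every $\eps>0$ the last sum is at most $n^\eps a_N$ with probability tending to $1$. By proposition \ref{propenv}, $M_N/f_N(0)$ is of order $a_N$. So for $k=\lfloor tn^{1/\beta}\rfloor$,
\begin{equation}\label{clock}
\frac{T_k\,f_N(0)}{k\,M_N}\longrightarrow1\quad\text{in probability}.
\end{equation}
As $T_k$ is increasing, this holds uniformly for $t$ in compact subsets of $(0,\infty)$.

\textbf{Vertices with small $\eta_x$.} Put $\hat J_x=J_x/(f_N(0)n^{1/\beta})$. For $t>0$,
\[ P_0^\omega(\hat J_x>t)\leq e^{1-t/\eta_x}\leq C_t\,\eta_x^{\beta+1}. \]
By \eqref{roughtail},
\[ \E_N\Big[\sum_{|x|\geq r}(\eta_x\wedge\lambda)^{\beta+1};\ \G_\delta,\ f_N(0)\geq\delta\Big]\leq C_\delta\,\lambda. \]
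Hence, for every $t>0$,
\begin{equation}\label{early}
\lim_{\lambda\to0}\limsup_{N\to\infty}\mathbf P_N\big(\exists x:\ \eta_x\leq\lambda,\ \hat J_x>t\big)=0.
\end{equation}

\textbf{Vertices with large $\eta_x$.} Fix $\lambda>0$ and let $F=\{x:\eta_x>\lambda\}$. Its cardinality is tight. Write $\rho_x$ and $K_x$ for the variables of lemma \ref{lemscale} for a hole at $x$. If $\rho_x<1/2$, $1/q(0,x)>t$ and $\rho_xK_x>\eps$, then $\rho_x<\overline W/t$ and $K_x\overline W>\eps t$. So \eqref{polar} and \eqref{absent} give
\[ \P_N\big(1/q(0,x)>t,\ \rho_xK_x>\eps,\ \G_\delta\big)\leq Ct^{-\beta}\,\E^*\big[\overline W^\beta;\ K_x\overline W>\eps t,\ \G_\delta\big]+Ct^{-p}. \]
This is $o(t^{-\beta})$ uniformly in $N$ and $x$, because $K_x$ is tight and $p>\beta$. Taking $t=\lambda\delta n^{1/\beta}$, we find that $\max_{x\in F}\rho_xK_x\to0$ in probability. By \eqref{enter},
\begin{equation}\label{isolated}
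\max_{x\in F}\max_{z\neq x}P_z^\omega(H_x<H_0)\to0,\qquad \min_{x\in F}q(x,0)\to1,
\end{equation}
in probability.

By \eqref{isolated} and inclusion-exclusion, an excursion meets a given set $F'\subset F$ with probability $(1+o(1))\sum_{x\in F'}q(0,x)$, and this quantity tends to zero. Multiplying over the excursions, we obtain for bounded positive numbers $t_x$
\[ P_0^\omega\big(q(0,x)J_x>t_x\text{ for all }x\in F\big)=\exp\Big(-\sum_{x\in F}t_x\Big)+o(1). \]
So, given $\omega$, the variables $q(0,x)J_x=\hat J_x/\eta_x$, $x\in F$, are asymptotically independent standard exponentials.

\textbf{Conclusion.} By \eqref{gq},
\[ \frac1{\pi_N(x)}=M_Nn^{1/\beta}\,\eta_x\,q(x,0). \]
By \eqref{clock}, uniformly for $x\in F$,
\[ H_x=(1+o(1))\,M_Nn^{1/\beta}\,\eta_x\cdot q(0,x)J_x. \]
In view of \eqref{isolated} and proposition \ref{propenv}, the points indexed by $F$ converge in law to those points of the announced limit for which $(c_-/\xi_j)^{1/\beta}>\lambda$.

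For $x\notin F$, $x\neq0$, we have $1/\pi_N(x)\leq\lambda M_Nn^{1/\beta}$. By \eqref{early} and \eqref{clock}, the maximum of $H_x/b_N$ over these vertices tends to $0$ in probability when $N\to\infty$ and then $\lambda\to0$. The origin is negligible, since $1/\pi_N(0)=M_N/f_N(0)=o(b_N)$. Letting $\lambda\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thcover} and corollary \ref{coruniv}]
By theorem \ref{thlate},
\[ \Big(\frac1{b_N\min_x\pi_N(x)},\ \frac{\Cov_N}{b_N}\Big)\Longrightarrow\Big(S\xi_1^{-1/\beta},\ S\max_jE_j\xi_j^{-1/\beta}\Big). \]
The number of indices $j$ with $E_j\xi_j^{-1/\beta}>t$ is a Poisson variable with mean
\[ \int_0^\infty e^{-ts^{1/\beta}}ds=\Gamma(1+\beta)t^{-\beta}. \]
This proves theorem \ref{thcover}.

The product $\Cov_N\min_x\pi_N(x)$ converges in law to $\max_jE_j(\xi_1/\xi_j)^{1/\beta}$. Given $\xi_1$, this maximum is at most $t$ with probability
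\[ (1-e^{-t})\exp\Big(-\xi_1\,\beta\int_1^\infty z^{\beta-1}e^{-tz}dz\Big). \]
Integrating over the exponential variable $\xi_1$ gives the corollary.
\end{proof}

\appendix
\section{Proof of lemma \ref{lemmom}}

We reduce the three statements to one. Let $(a,b)$ denote $(x,0)$ in cases i) and iii), and $(0,x)$ in case ii). Let $p'=\kappa$ in cases i) and ii), and $p'=\kappa'$ in case iii). The event under consideration is covered by boundedly many events of the form $\{\omega\geq\delta\text{ on }A\}$. Here $A$ consists of the edges inside $B_1(0)$, together with:
\begin{itemize}
\item in case i), one edge leaving $x$;
\item in case ii), one edge entering $x$;
\item in case iii), one edge leaving $x$ in a non-critical direction, or two edges along which three vertices (including $x$) are reached from $x$.
\end{itemize}
A finite set containing $B_1(0)$ has boundary weight at least $9\beta>p'$. So in all cases we have the following property, for sets small enough to be viewed in $\Z^d$.

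\smallskip
\noindent$(*)$ If $\Lambda$ is a connected set containing $a$ that no edge of $A$ leaves, the total weight leaving $\Lambda$ is at least $p'$. If $\Lambda$ is a connected set containing $b$ that no edge of $A$ enters, the total weight entering $\Lambda$ is at least $p'$.
\smallskip

We have to bound $\E_N[q(a,b)^{-p};\ \omega\geq\delta\text{ on }A]$ for $p<p'$. The argument follows the method of \cite{S11}.

\textbf{Construction of a flow.} We show that, for large $|a-b|$, there is $\theta\geq0$ with
\begin{equation}\label{flow}
\operatorname{div}\theta=p'(\delta_a-\delta_b),\qquad \theta\leq\alpha\text{ outside }A,\qquad \sum_e\theta(e)^2\leq C.
\end{equation}
Let $u=G_a-G_b$ and $\theta_0(y,z)=(u(y)-u(z))^+$. This is a unit flow from $a$ to $b$. By \eqref{grad}, $\sum\theta_0^2\leq C$, and $\theta_0\leq Cr^{1-d}$ on the edges which are inside neither $B_r(a)$ nor $B_r(b)$. The radius $r$ is a large constant, and we suppose that the two boxes are disjoint. Define capacities by
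\[ c(e)=\begin{cases}p'&\text{if }e\in A,\\ \alpha(e)&\text{if }e\notin A\text{ is inside one of the two boxes},\\ 2p'\theta_0(e)&\text{otherwise.}\end{cases} \]
For large $r$ we have $c\leq\alpha$ outside $A$, and $\sum c^2\leq C$. By the max-flow min-cut theorem (\cite{LP}, section 3.1), it is enough to show that $c(\partial\Lambda)\geq p'$ whenever $a\in\Lambda$ and $b\notin\Lambda$.

Suppose that $c(\partial\Lambda)<p'$. Then no edge of $A$ leaves $\Lambda$, and at most $p'/\min_i\alpha_i$ edges of $\partial\Lambda$ lie inside the boxes. By the isoperimetric inequality in a box \cite{BL}, in each box either $\Lambda$ or its complement has at most $k_0$ vertices, where $k_0$ does not depend on $r$.

If $|\Lambda\cap B_r(a)|\leq k_0$ and $r>k_0+1$, the connected component of $a$ in $\Lambda$ contradicts $(*)$. So $|B_r(a)\setminus\Lambda|\leq k_0$. In the same way, $|B_r(b)\cap\Lambda|\leq k_0$. The set $\Lambda'=(\Lambda\cup B_r(a))\setminus B_r(b)$ thus differs from $\Lambda$ in at most $2k_0$ vertices. No edge of $\partial\Lambda'$ is inside a box, and $\theta_0(\partial\Lambda')\geq1$. All but at most $8dk_0$ of these edges belong to $\partial\Lambda$. Hence
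\[ c(\partial\Lambda)\geq2p'(1-Ck_0r^{1-d})\geq p' \]
for large $r$, a contradiction. This proves \eqref{flow}.

\textbf{Change of the weights.} Choose $t\in(p/p',1)$ and $\mu>1$ with $t\mu<1$, and let $1/\lambda+1/\mu=1$. Write $\omega^\theta=\prod_e\omega(e)^{\theta(e)}$, and let $\widetilde\E$ be the expectation for the Dirichlet environment with weights $\alpha+t\lambda\theta$. By H\"older's inequality,
\begin{multline}\label{holder}
\E_N[q(a,b)^{-p};\ \omega\geq\delta\text{ on }A]\\
\leq\widetilde\E[q(a,b)^{-p\lambda}]^{1/\lambda}\ \E_N[\omega^{t\lambda\theta}]^{1/\lambda}\ \E_N[\omega^{-t\mu\theta};\ \omega\geq\delta\text{ on }A]^{1/\mu}.
\end{multline}

For the first factor, add an edge $e^*$ from $b$ to $a$ with weight $t\lambda p'$. The weights now have zero divergence. The law of $q(a,b)$ is unchanged, because $q(a,b)$ does not depend on the row of $b$. If $\pi$ is the stationary distribution on the enlarged graph, then
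\[ \pi(a)q(a,b)=\pi(b)q(b,a)\geq\pi(b)\omega(e^*). \]
So $q(a,b)$ is at least the probability of the reversal of $e^*$ in $\check\omega$. By lemma \ref{lemrev}, this is a Beta variable with first parameter $t\lambda p'>p\lambda$ and with second parameter in a fixed compact subset of $(0,\infty)$. The first factor is therefore bounded.

The product of the other two factors splits over the rows. Boundedly many rows contain an edge of $A$. Each of them gives a bounded contribution, because $\theta$ is bounded and $t\mu\theta\leq t\mu\alpha<\alpha$ outside $A$. For the other rows, let
\[ \Phi(w)=\log\E\prod_i\omega(0,e_i)^{w_i}. \]
This function is smooth on $\{w_i>-\alpha_i\text{ for all }i\}$ and vanishes at $0$. If $\theta_z$ is the restriction of $\theta$ to the row of $z$, the logarithm of the contribution of this row is
\[ \lambda^{-1}\Phi(t\lambda\theta_z)+\mu^{-1}\Phi(-t\mu\theta_z)\leq C|\theta_z|^2. \]
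Indeed, the terms of first order cancel, and $\theta_z$ stays in the compact set $0\leq\theta_z\leq\alpha$. Summing over $z$ and using \eqref{flow}, we see that \eqref{holder} is bounded uniformly in $N$ and $x$. \qed

\end{document}
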